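\documentclass[12pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\threesphere{{\mathbf S}^3}
\def\ball{{\mathbf B}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cI{{\mathcal I}}
\def\cR{{\mathcal R}}
\def\frK{{\mathfrak K}}
\def\frs{{\mathfrak s}}
\def\CFK{{\mathcal{CFK}}}
\def\HFK{{\mathcal{HFK}}}
\def\PD{{\mathrm{PD}}}

\begin{document}

\title[Amphicheiral knots and local equivalence]{Prime amphicheiral knots of order $2$ in the local equivalence group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K18; Secondary 57K10}

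\begin{abstract}
We prove that the Heegaard Floer concordance invariant $V_0$ is unbounded on prime positive-amphicheiral knots. Consequently, knots in the $3$-sphere realise a subgroup $(\Z/2\Z)^\infty$ of the local equivalence group of knot Floer complexes over $\F_2[U,V]$. This answers the open question whether a knot can have non-trivial finite order in that group. Negative-amphicheiral knots are known to be trivial in it.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Let $K$ be an oriented knot in $\threesphere$. We say that $K$ is \emph{positive-amphicheiral} if some orientation-reversing diffeomorphism of $\threesphere$ takes $K$ to itself preserving its orientation, and \emph{negative-amphicheiral} if some such diffeomorphism takes $K$ to itself reversing its orientation. Sakuma \cite{S1,S2} and Paoluzzi and Sakuma \cite{PS} determined how far amphicheirality restricts the free periods of a prime knot. We are concerned with how far it restricts the concordance invariants that come from knot Floer homology.

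These invariants are organised by the full knot Floer complex $\CFK(K)$ over the ring $\F_2[U,V]$. Two complexes are \emph{locally equivalent} if there are grading-preserving chain maps in both directions which induce isomorphisms on homology once $U$ and $V$ are inverted. This relation is also known as stable equivalence or $\nu^+$-equivalence \cite{Hom,KP,Z3}; no involutive structure is involved. The equivalence classes form the \emph{local equivalence group} $\frK$, and $K\mapsto[K]$ is a homomorphism from the smooth concordance group to $\frK$. The class $[K]$ determines $\tau$, $\varepsilon$, $\Upsilon$, $\nu^+$ and $V_0$. It vanishes if and only if $V_0$ vanishes on both $K$ and its mirror image \cite{Hom}.

The homotopy type of $\CFK(K)$ does not depend on the orientation of $K$, and mirroring dualises it. Hence $2[K]=0$ for an amphicheiral knot of either sign. The following facts suggest that $[K]$ itself might always vanish.

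\begin{enumerate}
\item Every negative-amphicheiral knot has $[K]=0$. Indeed, Di Prisa, Lee and \c{S}avk \cite{DLS}, extending a theorem of Kawauchi \cite{Ka}, proved that these knots are rationally slice.
\item Setting $UV=0$ maps $\frK$ to a totally ordered group \cite{DHST}, and $\Upsilon$ is additive. So neither can detect torsion.
\end{enumerate}
On the other hand, Hom found an abstract complex of order $2$ in $\frK$, and Livingston \cite{Li} showed that positive-amphicheiral knots can have infinite concordance order. Whether any knot has non-trivial finite order in $\frK$ is stated as an open question in \cite[Section 1.3]{DLS}, where Hom's complex is displayed.

We answer this question by proving the following theorem.

\begin{Theorem}
\label{thm1}
Let $d\geq 0$ be an integer.

{\rm (1)} There is a knot $K$ with $V_0(K)>d$ which is invariant, together with its orientation, under an orientation-reversing isometry of $\threesphere$ of order $4$.

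{\rm (2)} There is a prime positive-amphicheiral knot $K$ with $V_0(K)>d$.
\end{Theorem}

Since the correction term of $+1$-surgery on $K$ equals $-2V_0(K)$ \cite{NW}, these correction terms are unbounded on amphicheiral knots. For the local equivalence group we obtain the following.

\begin{Theorem}
\label{thm2}
The classes of the prime positive-amphicheiral knots generate a subgroup of $\frK$ isomorphic to $(\Z/2\Z)^\infty$. In particular, the image of the concordance group in $\frK$ has torsion.
\end{Theorem}

Our knots are band sums of cables of the components of a symmetric $24$-component link. Half of the components carry cables with a very large number of strands, and we call them \emph{heavy}; the others are \emph{light}. We never compute the Floer complex. Instead, a sequence of right-handed twists turns the knot into a connected sum of positive torus knots, and we follow a hypothetical class of small degree along the resulting negative definite cobordism. For each $\mathrm{Spin}^c$ structure the image of the class is a sum of tensor products of staircase generators, which we call its \emph{states}. Degree considerations force every state to satisfy a quadratic inequality. Spheres in the cobordism relate the images for different $\mathrm{Spin}^c$ structures, and show that some heavy part of a state is common to eight of them. The eight inequalities turn out to be incompatible, essentially because a triangle cannot be $2$-coloured. Prime examples are then produced with one of the links of \cite{PS}.

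The cobordism maps and their gradings are due to Zemke \cite{Z1,Z2,Z3}, who used negative definite cobordisms to torus knots to bound $\Upsilon$; see also Sato's full-twist inequality \cite{Sa}. Our relation between $\mathrm{Spin}^c$ structures is a version of the adjunction relation for spheres \cite{FS,OS2,Z2}. The idea that information beyond $\Upsilon$ is carried by the homologies between different generating cycles goes back to Kim and Livingston \cite{KL}.

\begin{remark}
We do not claim that our knots have order $2$ in the concordance group. They are not rationally slice, so by \cite{DLS} they are not invertible, and amphicheirality does not provide a slice disc for $K\#K$. Thus Theorem~\ref{thm2} does not decide Gordon's question whether every knot of concordance order $2$ is concordant to a negative-amphicheiral knot.
\end{remark}

Here is a plan of the paper. Section~\ref{section:knot} describes the knots and the twists which simplify them. Section~\ref{section:maps} collects the facts we need about the induced maps. In Section~\ref{section:states} we introduce states and establish their properties, and in Section~\ref{section:proofs} we deduce Theorems~\ref{thm1} and \ref{thm2}. One technical statement, Proposition~\ref{p:sphere}, is left to Section~\ref{section:spheres}.

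\section{Constructing the knots}
\label{section:knot}

\subsection{Based links and twists}
\label{ss:based}

Identify $\threesphere$ with $\R^3\cup\{\infty\}$. Let $\ball$ be the unit ball, and let $O\subset\ball$ be an oriented circle of radius $1/2$ about the origin in the horizontal plane.

\begin{definition}
A \emph{based link} is a framed oriented link $F=\cup_{i\in I}F_i$ in $\threesphere\setminus\ball$, together with disjoint arcs joining its components to the equator of $\ball$. Each component is declared to be either \emph{positive} or \emph{negative}, so that $I=I_+\sqcup I_-$. We denote by $\Lambda$ the linking matrix of $F$, with the framings on the diagonal. We denote by $\Gamma$ the handlebody which is a regular neighbourhood of the union of $\ball$, the arcs and $F$.
\end{definition}

Let $w=(w_i)_{i\in I}$ be a vector of positive even integers, called \emph{weights}. Replace $F_i$ by its $(w_i,1)$-cable if $i\in I_+$ and by its $(w_i,-1)$-cable if $i\in I_-$, both taken with respect to the framing. Join each cable to $O$ by a band which respects the orientations and follows first the arc and then a radius of $\ball$. The result is a knot $K(F,w)\subset\Gamma$.

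We call $F$ \emph{trivial} if, ignoring framings, it is isotopic with its arcs to a based link in the horizontal plane whose components bound disjoint planar discs missing $\ball$. In this case $K(F,w)$ is the connected sum of the torus knots $T(w_i,\Lambda_{ii}w_i\pm1)$.

Let $D$ be an oriented disc which is transverse to $F$ and misses $\ball$ and the arcs. By a \emph{twist} we mean a right-handed full twist along such a disc. Its \emph{vector} is $v=(D\cdot F_i)_{i\in I}$. The twist changes $F$ into a based link $F'$ with linking matrix $\Lambda+vv^T$, and it changes $K(F,w)$ into $K(F',w)$. We shall use two special cases.

\begin{itemize}
\item A \emph{meridional twist} on $F_i$, where $D$ is a meridian disc of $F_i$. It adds $1$ to the framing of $F_i$.
\item A crossing change of $F$. Each crossing change, of either sign, is a right-handed twist along one of the two crossing discs. It adds $1$ to both framings when the strands belong to different components.
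\end{itemize}

Every based link can be made trivial by crossing changes of $F$ alone. To see this, shrink the arcs by an isotopy and then make the remaining tangle descending.

\subsection{The symmetric link}
\label{ss:link}

Let
\[
\gamma(x_1,x_2,x_3)=(-x_2,\,x_1,\,-x_3).
\]
This is an orientation-reversing isometry of $\threesphere$ of order $4$. It acts freely off the vertical axis and preserves $O$ with its orientation. Throughout the paper
\[
n=600,
\]
and $m$ is a positive integer which will be chosen in Section~\ref{section:proofs}.

Start with a trivial $\gamma$-invariant based link, with zero framings, whose components are
\[
H_{\alpha j},\quad L_{\alpha j}\qquad(\alpha\in\{1,2,3\},\ j\in\Z/4\Z),
\]
where $\gamma(H_{\alpha j})=H_{\alpha,j+1}$ and $\gamma(L_{\alpha j})=L_{\alpha,j+1}$ as oriented knots. The $H_{\alpha j}$ are \emph{heavy} and the $L_{\alpha j}$ are \emph{light}. A component is positive if $j$ is even and negative if $j$ is odd.

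We arrange that the pairs $H_{\alpha j}\cup L_{\alpha j}$, with their arcs, lie in twelve disjoint balls permuted by $\gamma$. In each ball we choose, equivariantly, a disc $D_{\alpha j}$ meeting $H_{\alpha j}$ in $2m$ points and $L_{\alpha j}$ in one point, all with positive sign. Now modify the link as follows.

\begin{enumerate}
\item[(a)] Give $H_{\alpha j}$ the framing $(-1)^jn$.
\item[(b)] For every $j$ and every ordered pair $\alpha\neq\beta$, push a finger of $H_{\alpha j}$ to $H_{\beta,j+1}$ and make a clasp with linking number $(-1)^j$.
\item[(c)] Perform a full twist along each $D_{\alpha j}$, right-handed if $j$ is even and left-handed if $j$ is odd.
\end{enumerate}

By general position, the fingers in (b) can be chosen to be permuted by $\gamma$ and to miss each other, $\ball$, the arcs and the discs $D_{\alpha j}$. From now on $F$ denotes the resulting based link. It is $\gamma$-invariant, and each heavy component takes part in four clasps.

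Write a vector in $\R^I$ as $y=(h,l)$, where $h=(h_{\alpha j})$ and $l=(l_{\alpha j})$ are its heavy and light parts. Subscripts $+$ and $-$ denote restriction to the positive and to the negative components. Then
\begin{equation}
\label{eq:Lambda}
y^T\Lambda y=h^T\Lambda_0h+\sum_{\alpha,j}(-1)^j(2m\,h_{\alpha j}+l_{\alpha j})^2,
\end{equation}
where $h^T\Lambda_0h=n|h_+|^2-n|h_-|^2+2h_+^TCh_-$ and
\begin{equation}
\label{eq:C}
h_+^TCh_-=\sum_{\alpha\neq\beta}(h_{\alpha0}-h_{\alpha2})(h_{\beta1}-h_{\beta3}).
\end{equation}

For a positive even integer $\omega$, give $L_{\alpha j}$ the weight $\omega^{\alpha}$ and $H_{\alpha j}$ the weight $\omega^{6+\alpha}$, and put
\[
K(m,\omega)=K(F,w).
\]
Since $\gamma$ reverses the orientation of $\threesphere$, it exchanges $(w_i,1)$-cables with $(w_i,-1)$-cables. Choosing the cables and bands equivariantly, we see that $K(m,\omega)$ is invariant under $\gamma$ as an oriented knot. The weights do not depend on $j$, so \eqref{eq:Lambda} gives
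\begin{equation}
\label{eq:writhe}
w^T\Lambda w=0.
\end{equation}

\subsection{Untwisting}
\label{ss:untwist}

We fix the following sequence $\cE$ of twists, applied to $F$.

\begin{enumerate}
\item[(i)] For $j$ odd, a twist $c_{\alpha j}$ along $D_{\alpha j}$, undoing (c).
\item[(ii)] One crossing change at each clasp, undoing (b).
\item[(iii)] For $j$ odd, $n-4$ meridional twists on $H_{\alpha j}$.
\item[(iv)] Crossing changes among the positive components, inside their balls, which make the based link trivial.
\end{enumerate}

After (iii), the negative components are trivial, split from the rest, and have framing $0$. So the final based link $F'$ has a diagonal linking matrix
\begin{equation}
\label{eq:final}
\Lambda'=\Lambda+\sum_{e\in\cE}v_ev_e^T=\mathrm{diag}(N_i),
\end{equation}
with $N_i=0$ for $i\in I_-$. For $i\in I_+$ we have $N_i\geq\Lambda_{ii}\geq1$. As $T(w_i,-1)$ is unknotted,
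\[
K(F',w)=\#_{i\in I_+}\,T(w_i,N_iw_i+1).
\]
It is essential for what follows that $F$, $\cE$ and the $N_i$ depend on $m$ but not on $\omega$.

\section{The maps induced by twists}
\label{section:maps}

Let $\cR=\F_2[U,V]$, and let $\HFK(K)$ be the homology of $\CFK(K)$. We rescale the usual bigrading to $(-\mathrm{gr}_U/2,-\mathrm{gr}_V/2)$, so that $U$ has degree $(1,0)$ and $V$ has degree $(0,1)$. An element of degree $(i,j)$ has \emph{total degree} $i+j$ and \emph{Alexander degree} $i-j$.

Inverting $U$ and $V$ turns $\HFK(K)$ into $\F_2[U^{\pm1},V^{\pm1}]$, with $1$ in degree $(0,0)$. A class is \emph{essential} if its image there is non-zero. By definition, $V_0(K)\leq d$ if and only if $\HFK(K)$ contains an essential class of degree $(d,d)$. We put
\[
\varphi(x)=x^2-\tfrac14,
\]
and note that $\varphi\geq0$ on $\Z+\frac12$.

\subsection{Index vectors}
\label{ss:index}

In this subsection $\cE$ is any finite sequence of twists, leading from any based link $F$ to a based link $F'$.

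A twist along $D$ is $(-1)$-surgery on $\partial D$. The trace $W$ of the surgeries is therefore a blow-up of $\threesphere\times[0,1]$. The group $H_2(W)$ has an orthogonal basis of spheres $E_e$ of square $-1$, one for each $e\in\cE$, each the union of a twisting disc and the core of a $2$-handle. The manifold $W$ contains a copy of $\Gamma\times[0,1]$, which in turn contains the annulus $\Sigma=K(F,w)\times[0,1]$. We orient $E_e$ so that its intersection number with $F_i\times[0,1]$ is $v_{e,i}$. Then $k_e=E_e\cdot\Sigma=v_e\cdot w$ is even.

An \emph{index vector} is an element $x\in(\Z+\frac12)^{\cE}$. It determines the $\mathrm{Spin}^c$ structure $\frs_x$ on $W$ with $\langle c_1(\frs_x),E_e\rangle=2x_e+k_e$. Its vector of \emph{totals} is
\[
S(x)=\sum_{e\in\cE}x_ev_e\in\R^I .
\]
With the product decoration on $\Sigma$, Zemke's construction \cite{Z1} gives an $\cR$-linear map
\[
f_x\colon\HFK(K(F,w))\longrightarrow\HFK(K(F',w)).
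\]
By \cite[Theorems 1.4 and 1.7]{Z2}, this map takes essential classes to essential classes and has degree
\[
\sum_{e}\Big(\frac{(2x_e+k_e)^2-1}{8},\ \frac{(2x_e-k_e)^2-1}{8}\Big).
\]
In other words, its total degree and its Alexander degree are, respectively,
\begin{equation}
\label{eq:degree}
\sum_e\big(\varphi(x_e)+k_e^2/4\big)\qquad\text{and}\qquad w\cdot S(x).
\end{equation}

We use two further standard properties. Cobordism maps compose when the intermediate manifold is a rational homology sphere \cite{Z1}. Also, the complex of a connected sum is the tensor product of the complexes of the summands, and a $2$-handle attached in one summand induces its map on that factor tensored with the identity \cite[Section 5]{Z3}.

The next proposition, proved in Section~\ref{section:spheres}, says that $f_x$ essentially depends only on the totals.

\begin{Proposition}
\label{p:sphere}
Suppose that the meridian of each $F_i$ is null-homotopic in the complement of $\Gamma\times[0,1]$ in $W$. If $S(x)=S(x')$, then there are integers $r,r'\geq0$, independent of the weights, such that
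\[
(UV)^rf_x=(UV)^{r'}f_{x'} .
\]
\end{Proposition}

\subsection{Torus knots}

For $N\geq1$ and $X\in\Z+\frac N2$, let
\[
\varphi_N(X)=\min\Big\{\sum_{s=1}^N\varphi(x_s)\ \Big|\ x_s\in\Z+\tfrac12,\ \sum_{s=1}^Nx_s=X\Big\}.
\]
This function is non-negative and tends to infinity with $|X|$.

The complex of a positive torus knot is a staircase \cite{OS1}, that is, a free resolution of length one of a monomial ideal of $\cR$. The inclusion of this ideal in $\F_2[U^{\pm1},V^{\pm1}]$ is the map given by inverting $U$ and $V$. Let $\cI(w,N)$ be the ideal of $T(w,Nw+1)$.

\begin{Lemma}
\label{lem:torus}
Let $w$ be even. The ideal $\cI(w,N)$ has generators $\zeta_X$, for $X\in\Z+\frac N2$ with $|X|\leq N(w-1)/2$. The generator $\zeta_X$ has Alexander degree $wX$ and total degree $Nw^2/4+\varphi_N(X)$. The relations between these generators are generated by homogeneous elements of total degree at least $Nw^2/4+w/2$.
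\end{Lemma}

\begin{proof}
The staircase is read off from the semigroup generated by $w$ and $Nw+1$. For $0\leq t<N(w-1)$, this semigroup has a run of length $s_t=\lfloor t/N\rfloor+1$ starting at $tw$, followed by a gap of length $w-s_t$. Put $X=t-N(w-1)/2$. Then the first generator is $V^{Nw(w-1)/2}$, and the relations are
\[
U^{s_t}\zeta_X=V^{w-s_t}\zeta_{X+1}.
\]
The stated degrees are correct for $t=0$. Passing from $\zeta_X$ to $\zeta_{X+1}$ adds $w$ to the Alexander degree and $2s_t-w$ to the total degree.

The minimum defining $\varphi_N(X)$ is attained when the $x_s$ differ pairwise by at most $1$, and the smallest of them is then $x=s_t-(w+1)/2$. Hence $\varphi_N(X+1)-\varphi_N(X)=2x+1=2s_t-w$, and the degrees follow by induction. Finally, the relation above has total degree $Nw^2/4+\varphi_N(X)+s_t$, and
\[
\varphi_N(X)+s_t\geq\varphi(x)+x+\frac{w+1}{2}=\Big(x+\frac12\Big)^2+\frac w2 .\qedhere
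\]
\end{proof}

Consider a tensor product $M=\bigotimes_i\cI(w_i,N_i)$ over $\cR$. It is generated by the elements $\zeta_X=\bigotimes_i\zeta_{X_i}$, where $X=(X_i)$ is now a tuple. Define the \emph{excess} of a homogeneous element of $M$ to be its total degree minus $\sum_iN_iw_i^2/4$. By Lemma~\ref{lem:torus}, every relation in $M$ has excess at least $\min_iw_i/2$. This proves the following.

\begin{Lemma}
\label{lem:support}
A homogeneous element $\mu\in M$ of excess less than $\min_iw_i/2$ is, in a unique way, a sum of monomial multiples of distinct generators $\zeta_X$.
\end{Lemma}

The set of tuples $X$ which occur is the \emph{support} of $\mu$. The element $\mu$ is essential if and only if its support has odd cardinality.

The complex of the corresponding connected sum of torus knots is a tensor product of resolutions. Projection to homological degree zero gives a map from its homology onto $M$, and this map preserves essential classes.

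Now apply a meridional twist of index $t$, with $|t|<w_i/2$, to one summand. The induced map of staircases has even degree in the usual gradings, so it preserves the homological degree. It preserves essential classes, so on ideals it is multiplication by the monomial of the appropriate degree. Since $\varphi_{N+1}(X+t)\leq\varphi_N(X)+\varphi(t)$, we conclude from \eqref{eq:degree} that the map $\cI(w_i,N_i)\to\cI(w_i,N_i+1)$ has the form
\begin{equation}
\label{eq:shift}
\zeta_X\longmapsto(\text{a power of }UV)\cdot\zeta_{X+t}.
\end{equation}
The same discussion applies when some summands are other positive torus knots or unknots, except that we do not name their generators.

\section{Structure of an essential class of small degree}
\label{section:states}

We return to the link $F$ and the sequence $\cE$ of Section~\ref{section:knot}. Fix $m$ and $d$, and suppose that $\HFK(K(m,\omega))$ contains an essential class $z$ of degree $(d,d)$. In this section, \emph{large} means larger than a bound which depends only on $m$, $d$ and the index vectors being considered.

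For an index vector $x$, let $\mu_x$ be the image of $f_x(z)$ in
\[
M=\bigotimes_{i\in I_+}\cI(w_i,N_i).
\]
By \eqref{eq:writhe} and \eqref{eq:final} we have $\sum_ek_e^2=\sum_iN_iw_i^2$. So \eqref{eq:degree} shows that $\mu_x$ has excess
\[
\mathrm{ex}(x)=2d+\sum_e\varphi(x_e),
\]
which does not depend on $\omega$. For large $\omega$, the support of $\mu_x$ is therefore defined.

\begin{definition}
A \emph{state} of $x$ is a vector $a=X-S(x)_+$, where $X$ belongs to the support of $\mu_x$. The set of states of $x$ is denoted by $\cA(x)$.
\end{definition}

Since $\mu_x$ is essential, $\cA(x)$ has odd cardinality. All states lie in a single coset of $\Z^{I_+}$, which depends neither on $x$ nor on $\omega$.

\begin{Lemma}
\label{lem:state}
Let $x$ be an index vector, let $b=S(x)_-$, and let $\omega$ be large. Every $a\in\cA(x)$ has the following properties.

{\rm (1)} $\sum_{i\in I_+}\varphi_{N_i}\big(a_i+S(x)_i\big)\leq\mathrm{ex}(x)$.

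{\rm (2)} For each $\gamma$-orbit of components, the sum of the two coordinates of $a$ in that orbit equals the sum of the two coordinates of $b$ in that orbit.

{\rm (3)} For every $y\in\Z^I$,
\[
2a\cdot y_+-2b\cdot y_--y^T\Lambda y\ \leq\ 2d+\sum_e\varphi(x_e-v_e\cdot y).
\]
\end{Lemma}

\begin{proof}
Let $X=a+S(x)_+$. The total degree of a monomial is at least the absolute value of its Alexander degree. Comparing the degrees of $\zeta_X$ and $\mu_x$, we get
\[
\sum_{i\in I_+}\varphi_{N_i}(X_i)+\big|w_+\cdot a-w_-\cdot b\big|\leq\mathrm{ex}(x).
\]
This gives (1), and shows that $a$ is bounded independently of $\omega$. The number $w_+\cdot a-w_-\cdot b$ is thus a polynomial in $\omega$, without constant term, whose coefficients are bounded elements of $\frac12\Z$, one for each orbit. Its value is also bounded. For large $\omega$ all the coefficients must vanish, which is (2).

For (3) we use the identity $\varphi(t)=\varphi(t-c)+2tc-c^2$ with $c\in\Z$. Since $\varphi\geq0$ on $\Z+\frac12$, it gives
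\[
\sum_{i\in I_+}\varphi_{N_i}(X_i)\geq2X\cdot y_+-y^T\Lambda'y .
\]
Together with \eqref{eq:final}, it also gives
\[
\sum_e\varphi(x_e)=\sum_e\varphi(x_e-v_e\cdot y)+2S(x)\cdot y-y^T(\Lambda'-\Lambda)y .
\]
Substituting both into (1) yields (3).
\end{proof}

The following proposition is the key to the argument. Its second part says that the heavy part of a state does not react when only light totals are changed.

\begin{Proposition}
\label{p:rigid}
Let $x$ and $x'$ be index vectors, and let $\omega$ be large.

{\rm (1)} If $S(x)_-=S(x')_-$, then $\cA(x)=\cA(x')$.

{\rm (2)} Suppose only that $S(x)$ and $S(x')$ agree on the heavy negative components. Then, for every vector $a^H$, the numbers of states with heavy part $a^H$ in $\cA(x)$ and in $\cA(x')$ have the same parity.
\end{Proposition}

\begin{proof}
(1) Extend $\cE$ by one meridional twist on each positive component. We check the hypothesis of Proposition~\ref{p:sphere} for the extended sequence. If a component undergoes a meridional twist, then its meridian bounds the core of a $2$-handle. This takes care of the positive components and, by step (iii), of the heavy negative ones. For $j$ odd, the part of the sphere $E_{c_{\alpha j}}$ outside $\Gamma\times[0,1]$ is a planar surface bounded by one meridian of $L_{\alpha j}$ and $2m$ meridians of $H_{\alpha j}$. So the meridian of $L_{\alpha j}$ is null-homotopic too.

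The vector $S(x)-S(x')$ is integral. Hence we can choose indices $t=(t_i)$ and $t'=(t'_i)$ for the new twists, independent of $\omega$, such that
\[
S(x)_++t=S(x')_++t' .
\]
The extended index vectors $(x,t)$ and $(x',t')$ have the same totals. By Proposition~\ref{p:sphere}, the two images of $z$ in $\bigotimes_i\cI(w_i,N_i+1)$ agree after multiplication by powers of $UV$ which are independent of $\omega$. The resulting element has excess independent of $\omega$, so its support is defined for large $\omega$. By \eqref{eq:shift}, this support equals both $\cA(x)+S(x)_++t$ and $\cA(x')+S(x')_++t'$. Hence $\cA(x)=\cA(x')$.

(2) This time extend $\cE$ by one meridional twist on each positive component and on each light negative component. The latter become the positive torus knots $T(w_i,w_i-1)$. Choose the new indices $t,t'$ so that all the totals agree. As before, the two images of $z$ in the tensor product of all the ideals agree up to powers of $UV$ independent of $\omega$.

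Apply the inclusion into $\cR$ to every light factor. We obtain one element $\mu$ of
\[
\bigotimes_{i\ \text{heavy and positive}}\cI(w_i,N_i+1).
\]
The excess of $\mu$ is $\sum_{i\text{ light}}(N_i+1)w_i^2/4$ plus a constant independent of $\omega$, so it is $O(\omega^6)$. The heavy weights are at least $\omega^7$. Thus Lemma~\ref{lem:support} applies to $\mu$ for large $\omega$.

By \eqref{eq:shift}, the translate of $a^H$ by the heavy part of $S(x)_++t$ lies in the support of $\mu$ precisely when an odd number of states of $x$ have heavy part $a^H$. The same holds for $x'$, with the same translation, and the assertion follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm1} and \ref{thm2}}
\label{section:proofs}

We prove the first part of Theorem~\ref{thm1} through two claims. The first is elementary. Let $\Delta$ be the adjacency matrix of a triangle, so that $(\Delta u)_\beta=\sum_{\alpha\neq\beta}u_\alpha$ for $u\in\R^3$. Its operator norm is $2$. Put $\lambda=4/n=1/150$ and, for $u\in\R^3$ and $\sigma\in\{\pm1\}^3$,
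\[
Q(u,\sigma)=(1-\lambda^2)|u|^2-3-\lambda\,u\cdot\Delta\sigma .
\]

\begin{Claim}
\label{c:triangle}
For every $\theta\in\R^3$ there is $\sigma\in\{\pm1\}^3$ such that
\[
Q(u,\sigma)\geq\frac{1+|u|^2}{1050}\qquad\text{for all }u\in\sigma+\theta+4\Z^3 .
\]
\end{Claim}

\begin{proof}
Choose $\epsilon_\alpha\in\{\pm1\}$ and $\eta_\alpha\in[-1,1]$ with $1+\theta_\alpha\equiv\epsilon_\alpha(1+\eta_\alpha)\pmod4$. Then, for either value of $\sigma_\alpha$,
\[
\sigma_\alpha+\theta_\alpha\equiv\epsilon_\alpha(\sigma_\alpha+\eta_\alpha)\pmod 4 .
\]
Write $\epsilon\sigma$ for the vector $(\epsilon_\alpha\sigma_\alpha)$. We can choose $\sigma$ so that
\[
(\epsilon\sigma)\cdot\Delta\sigma=\sum_{\alpha<\beta}(\epsilon_\alpha+\epsilon_\beta)\sigma_\alpha\sigma_\beta\leq-2 .
\]
Indeed, if exactly two of the $\epsilon_\alpha$ are equal, then only one term is non-zero and we are free to choose its sign. If all are $1$, take $\sigma=(1,1,-1)$, and if all are $-1$, take $\sigma=(1,1,1)$. Replacing $\sigma$ by $-\sigma$ if necessary, we may also assume that $\eta\cdot\sigma\geq0$.

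Let $u\in\sigma+\theta+4\Z^3$ and write $u=\epsilon\sigma+r$. For each $\alpha$ we have
\[
u_\alpha^2-1-2\eta_\alpha\sigma_\alpha\geq r_\alpha^2/9 .
\]
If $u_\alpha=\epsilon_\alpha(\sigma_\alpha+\eta_\alpha)$, the left side equals $\eta_\alpha^2=r_\alpha^2$. Otherwise $|u_\alpha|\geq2$, so the left side is at least $u_\alpha^2-3\geq u_\alpha^2/4$, while $|r_\alpha|\leq3|u_\alpha|/2$.

Summing over $\alpha$ gives $|u|^2-3\geq|r|^2/9$. Moreover $|u|^2\leq6+2|r|^2$ and $|\Delta\sigma|<4$. Hence
\[
Q(u,\sigma)\geq\frac{|r|^2}{9}-\lambda^2(6+2|r|^2)+2\lambda-4\lambda|r| .
\]
Using $4\lambda|r|\leq|r|^2/36+144\lambda^2$ and $150\lambda=1$, we get $Q(u,\sigma)\geq\lambda(1+|r|^2)$. The claim follows because $1+|u|^2\leq7(1+|r|^2)$.
\end{proof}

We now specify eight vectors of totals on the negative components. For $\sigma\in\{\pm1\}^3$, let $b^\sigma$ have heavy and light coordinates
\[
b^H_{\alpha1}=0,\qquad b^H_{\alpha3}=m,\qquad b^L_{\alpha1}=-\sigma_\alpha/2,\qquad b^L_{\alpha3}=1/2 .
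\]
Note that the heavy part does not depend on $\sigma$. For $a=(a^H,a^L)\in\R^{I_+}$ put
\[
p=a^H-2m\,a^L,\qquad q=b^H-2m\,b^L ,
\]
so that $q_{\alpha1}=m\sigma_\alpha$ and $q_{\alpha3}=0$.

\begin{Claim}
\label{c:index}
There is an absolute constant $c$ with the following property. For every $\sigma$ and every $a\in\R^{I_+}$ there is an index vector $x=x(\sigma,a)$, independent of $\omega$, such that $S(x)_-=b^\sigma$ and, if $\omega$ is large and $a\in\cA(x)$, then
\begin{equation}
\label{eq:main}
\frac1n\Big(|p|^2-\big|q+\tfrac1nC^Tp\big|^2\Big)\leq2d+c\,(1+m+|p|).
\end{equation}
\end{Claim}

\begin{proof}
Choose an integer vector $h_+$ whose coordinates are within $1/2$ of those of $p/n$. Then choose an integer vector $h_-$ such that every coordinate of
\[
q+(\Lambda_0h)_-=q+C^Th_+-nh_-
\]
has absolute value at most $n/2$. Put $y=(h,-2mh)$. By \eqref{eq:Lambda}, the heavy part of $\Lambda y$ is $\Lambda_0h$, and $y^T\Lambda y=h^T\Lambda_0h$.

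We define $x$ as follows. For $j$ odd, give the twist $c_{\alpha j}$ the index $b^L_{\alpha j}=\pm\frac12$. It is the only twist involving $L_{\alpha j}$, so the light negative totals are as required. Its vector is orthogonal to $y$. For each heavy negative component $H_{\alpha j}$, single out one of its meridional twists, $e_{\alpha j}$. For every remaining twist $e$, put $x_e=v_e\cdot y+\frac12$. Thus
\[
\varphi(x_e-v_e\cdot y)=0\qquad\text{for every $e$ other than the six twists }e_{\alpha j}.
\]

Let $i$ be the index of a heavy negative component $H_{\alpha j}$. Apart from $c_{\alpha j}$, exactly $n$ twists involve $H_{\alpha j}$, and each has $v_{e,i}=\pm1$. The total at $i$ equals $b^H_{\alpha j}$ precisely when $\sum v_{e,i}x_e=q_{\alpha j}$, the sum being over these $n$ twists. This equation determines the index of $e_{\alpha j}$, which lies in $\Z+\frac12$ because $n$ is even and $q_{\alpha j}\in\Z$. Since the $i$-th row of $\Lambda'$ is zero, \eqref{eq:final} gives $\sum v_{e,i}(v_e\cdot y)=-(\Lambda_0h)_{\alpha j}$. Hence, for $e=e_{\alpha j}$,
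\[
|x_e-v_e\cdot y|\leq\big|q_{\alpha j}+(\Lambda_0h)_{\alpha j}\big|+\frac{n-1}{2}\leq n .
\]

If $a\in\cA(x)$, then Lemma~\ref{lem:state}(3) now gives
\[
2p\cdot h_+-n|h_+|^2+n|h_-|^2-2h_-\cdot(q+C^Th_+)\leq2d+6n^2 .
\]
Completing the square in $h_-$, we see that the left side is at least
\[
2p\cdot h_+-n|h_+|^2-\tfrac1n|q+C^Th_+|^2 .
\]
Since $|q|=\sqrt3\,m$, replacing $h_+$ by $p/n$ changes this expression by at most an absolute constant times $1+m+|p|$. This proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(1)]
Given $d$, choose $m$ so that
\begin{equation}
\label{eq:m}
\frac{m^2}{2100\,n}>2d+8cm .
\end{equation}
Put $x^\sigma=x(\sigma,0)$. By Lemma~\ref{lem:state}(1), the states of $x^\sigma$ lie in a finite set $P^\sigma$ which does not depend on $\omega$. Choose $\omega$ so large that the results of Section~\ref{section:states} apply to the finitely many index vectors $x^\sigma$ and $x(\sigma,a)$, where $\sigma\in\{\pm1\}^3$ and $a\in P^\sigma$. We show that $V_0(K(m,\omega))>d$.

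Suppose not, and take an essential class $z$ of degree $(d,d)$. The set $\cA(x^{(1,1,1)})$ has odd cardinality, so some vector $a^H$ is the heavy part of an odd number of its elements. By Proposition~\ref{p:rigid}(2), \emph{for every} $\sigma$ there is a state $a=(a^H,a^L)\in\cA(x^\sigma)$ with this same heavy part.

For such a state, Lemma~\ref{lem:state}(2), applied to the orbits of $H_{\alpha0}$ and $L_{\alpha0}$, gives
\[
p_{\alpha0}+p_{\alpha2}=q_{\alpha1}+q_{\alpha3}=m\sigma_\alpha .
\]
Define $u\in\R^3$ by $p_{\alpha0}-p_{\alpha2}=mu_\alpha$. Then
\[
u_\alpha=\sigma_\alpha-\frac2m\,a^H_{\alpha2}+4a^L_{\alpha2}.
\]
The number $a^L_{\alpha2}$ lies in a fixed coset of $\Z$. So $u\in\sigma+\theta+4\Z^3$ for a vector $\theta$ which depends on $a^H$ but not on $\sigma$. We now take the $\sigma$ provided by Claim~\ref{c:triangle} for this $\theta$, together with the corresponding state $a$.

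By Proposition~\ref{p:rigid}(1), $a$ is also a state of $x(\sigma,a)$, so \eqref{eq:main} holds. By \eqref{eq:C}, the coordinates of $C^Tp$ at $(\beta,1)$ and $(\beta,3)$ are $m(\Delta u)_\beta$ and $-m(\Delta u)_\beta$. Therefore
\begin{gather*}
|p|^2=\frac{m^2}{2}(3+|u|^2),\qquad|q|^2=3m^2,\\
q\cdot C^Tp=m^2\,u\cdot\Delta\sigma,\qquad|C^Tp|^2\leq8m^2|u|^2 .
\end{gather*}
It follows that the left side of \eqref{eq:main} is at least $m^2Q(u,\sigma)/2n$. Also $|p|\leq m(2+|u|)$, so that $1+m+|p|\leq8m(1+|u|^2)$. Claim~\ref{c:triangle} now gives
\[
\frac{m^2}{2100\,n}(1+|u|^2)\leq2d+8cm(1+|u|^2),
\]
which contradicts \eqref{eq:m}. As $K(m,\omega)$ is invariant under $\gamma$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(2)]
We use the link $L_3=K_0\cup O_1\cup O_2\cup O_3$ of \cite[Sections 3.2 and 8]{PS}. It is hyperbolic, its sublink $O_1\cup O_2\cup O_3$ is trivial, and $K_0\cup O_1$ is a Hopf link. It is invariant under the reflection in a $2$-sphere which contains $K_0$ and meets each $O_i$ transversely in two points.

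Replace a tubular neighbourhood of each $O_i$ by the exterior of a non-trivial positive-amphicheiral knot $K_i$, exchanging meridians and longitudes. As shown in \cite[Section 2, Case 2]{PS}, the reflection extends over the three knot exteriors. So $K_0$ becomes a positive-amphicheiral knot in $\threesphere$. This knot is prime, because the JSJ piece of its exterior which contains the boundary is hyperbolic.

Take $K_2$ and $K_3$ to be figure-eight knots. The resulting knot is a satellite $P(K_1)$, where the pattern $P$ has winding number one and does not depend on $K_1$. Some number $c_P$ of crossing changes turns $P$ into the core of its solid torus.

A crossing change of a knot, in either direction, is a right-handed twist whose disc has intersection number $0$ or $2$ with the knot. By the degree formula of Section~\ref{ss:index}, it induces a map of degree $(0,0)$ or $(1,0)$ preserving essential classes. So it changes $V_0$ by at most $1$, and $V_0(P(K_1))\geq V_0(K_1)-c_P$. It remains to take for $K_1$ a knot given by part (1) with $V_0(K_1)>d+c_P$.
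\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Each amphicheiral knot satisfies $2[K]=0$, so the subgroup in question is a countable vector space over $\F_2$. The invariant $V_0$ is a function on this subgroup, and it is unbounded by Theorem~\ref{thm1}(2). Hence the vector space is infinite-dimensional.
\end{proof}

\begin{remark}
The order of $\gamma$ enters through \eqref{eq:C}. A symmetry of order $4$ allows the clasps to be governed by the symmetric matrix $\Delta$. An involution would force an antisymmetric matrix, and then $u=\sigma$ would defeat Claim~\ref{c:triangle} for all $\sigma$ at once. We do not know whether $V_0$ can be non-zero for a knot whose positive-amphicheirality is realised by an involution, or for the prime amphicheiral knots with free period $2$ described in \cite{PS}.
\end{remark}

\section{The maps depend only on the totals}
\label{section:spheres}

In this section we prove Proposition~\ref{p:sphere}. For a cobordism $W$ containing the decorated annulus $\Sigma$, we write $f_{W,\frs}$ for the map associated with a $\mathrm{Spin}^c$ structure $\frs$.

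\begin{Lemma}
\label{lem:embedded}
Let $A$ be an embedded sphere of negative square in the interior of $W\setminus\Sigma$. Then $f_{W,\frs}$ and $f_{W,\frs+\PD[A]}$ agree after one of them is multiplied by
\[
(UV)^{|\langle c_1(\frs),A\rangle+A\cdot A|/2}.
\]
\end{Lemma}

\begin{proof}
Let $Z$ be a tubular neighbourhood of $A$, and join it to the incoming end of $W$ by an arc missing $\Sigma$. This writes $W$ as a composition of two cobordisms. The first, $W_1$, is the boundary sum of $\threesphere\times[0,1]$ with $Z$, formed away from the knot. It ends in $\threesphere\#\partial Z$, and $\partial Z$ is a lens space. The two $\mathrm{Spin}^c$ structures agree on the second cobordism, so by the composition law it suffices to compare their maps on $W_1$.

The complex of the knot in $\threesphere\#\partial Z$ is the tensor product of its complex in $\threesphere$ with $\mathit{CF}^-(\partial Z)$, where the variable acts as $UV$. In the relevant $\mathrm{Spin}^c$ structure, the second factor is homotopy equivalent to a free module of rank one. Each of the two maps is the identity tensored with a map induced by $Z$. As $Z$ is negative definite, the latter is multiplication by a power of $UV$. The ratio of the two powers is given by the grading formula, and
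\[
c_1(\frs+\PD[A])^2-c_1(\frs)^2=4\big(\langle c_1(\frs),A\rangle+A\cdot A\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sphere}]
We may assume that $x\neq x'$. Put $\xi=\sum_e(x_e-x'_e)E_e$. Then $\frs_{x'}=\frs_x+\PD\,\xi$, and the intersection number of $\xi$ with $F_i\times[0,1]$ is $S(x)_i-S(x')_i=0$. In particular $\xi\cdot\Sigma=0$, and so
\begin{equation}
\label{eq:c1}
\langle c_1(\frs_x),\xi\rangle=2\sum_ex_e(x_e-x'_e)
\end{equation}
is independent of the weights.

Let $Y$ be the exterior of $\Gamma\times[0,1]$ in $W$. We first represent $\xi$ by a sphere in $Y$. For each $i$, fix a null-homotopy in $Y$ of a meridian of $F_i$. Together with a meridian disc it gives a class $\delta_i\in H_2(W)$. Each $E_e\cap Y$ is a planar surface bounded by meridians, and any two meridians of $F_i$ are homotopic in $\partial\Gamma\times[0,1]$. Capping off the boundary with copies of the null-homotopies gives a map of a sphere into $Y$. Since $H_2(\Gamma\times[0,1])=0$, this sphere represents $E_e-\sum_iv_{e,i}\delta_i$, for suitable orientations of the $\delta_i$. The combination of these classes with coefficients $x_e-x'_e$ is exactly $\xi$, because $S(x)=S(x')$. As $Y$ is connected, $\xi$ is represented by a generically immersed sphere in the interior of $Y$. None of these choices involves the weights.

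Blow up the double points of this sphere. We obtain a negative definite cobordism $\hat W$ and an embedded sphere $A$, disjoint from $\Sigma$, with
\[
[A]=\xi+\sum_k\nu_kE'_k .
\]
Here the $E'_k$ are the new exceptional classes and $\nu_k\in\{0,\pm2\}$. Since $\xi\neq0$, the square of $A$ is negative.

Extend $\frs_x$ to the $\mathrm{Spin}^c$ structure $\hat\frs$ whose Chern class takes the value $1$ on each $E'_k$. Then $\hat\frs+\PD[A]$ extends $\frs_{x'}$, and its Chern class takes the value $1-2\nu_k$ on $E'_k$. A blow-up away from $\Sigma$, on which the Chern class takes the value $s$, multiplies the cobordism map by $(UV)^{(s^2-1)/8}$. Hence
\[
f_{\hat W,\hat\frs}=f_x,\qquad f_{\hat W,\hat\frs+\PD[A]}=(UV)^{\sum_k\nu_k(\nu_k-1)/2}f_{x'} .
\]
By Lemma~\ref{lem:embedded} these two maps agree up to a power of $UV$. By \eqref{eq:c1}, that power does not depend on the weights.
\end{proof}

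\begin{thebibliography}{DHST}

\bibitem[DHST]{DHST} I. Dai, J. Hom, M. Stoffregen and L. Truong, \emph{More concordance homomorphisms from knot Floer homology}, Geom. Topol. 25 (2021).

\bibitem[DLS]{DLS} A. Di Prisa, J. Lee and O. \c{S}avk, \emph{Every negative amphichiral knot is rationally slice}, arXiv:2509.21140.

\bibitem[FS]{FS} R. Fintushel and R. Stern, \emph{Immersed spheres in $4$-manifolds and the immersed Thom conjecture}, Turkish J. Math. 19 (1995).

\bibitem[Hom]{Hom} J. Hom, \emph{A survey on Heegaard Floer homology and concordance}, J. Knot Theory Ramifications 26 (2017).

\bibitem[Ka]{Ka} A. Kawauchi, \emph{Rational-slice knots via strongly negative-amphicheiral knots}, Commun. Math. Res. 25 (2009).

\bibitem[KL]{KL} S.-G. Kim and C. Livingston, \emph{Secondary Upsilon invariants of knots}, Q. J. Math. 69 (2018).

\bibitem[KP]{KP} M. H. Kim and K. Park, \emph{An infinite-rank summand of knots with trivial Alexander polynomial}, J. Symplectic Geom. 16 (2018).

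\bibitem[Li]{Li} C. Livingston, \emph{Infinite order amphicheiral knots}, Algebr. Geom. Topol. 1 (2001).

\bibitem[NW]{NW} Y. Ni and Z. Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. 706 (2015).

\bibitem[OS1]{OS1} P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology 44 (2005).

\bibitem[OS2]{OS2} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangle invariants and symplectic four-manifolds}, Duke Math. J. 121 (2004).

\bibitem[PS]{PS} L. Paoluzzi and M. Sakuma, \emph{Prime amphicheiral knots with free period $2$}, arXiv:1804.03188.

\bibitem[S1]{S1} M. Sakuma, \emph{Uniqueness of symmetries of knots}, Math. Z. 192 (1986).

\bibitem[S2]{S2} M. Sakuma, \emph{Non-free-periodicity of amphicheiral hyperbolic knots}, in: Homotopy theory and related topics (Kyoto, 1984), Adv. Stud. Pure Math. 9 (1987).

\bibitem[Sa]{Sa} K. Sato, \emph{A full-twist inequality for the $\nu^+$-invariant}, Topology Appl. 245 (2018).

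\bibitem[Z1]{Z1} I. Zemke, \emph{Link cobordisms and functoriality in link Floer homology}, J. Topol. 12 (2019).

\bibitem[Z2]{Z2} I. Zemke, \emph{Link cobordisms and absolute gradings on link Floer homology}, Quantum Topol. 10 (2019); arXiv:1701.03454.

\bibitem[Z3]{Z3} I. Zemke, \emph{Connected sums and involutive knot Floer homology}, Proc. Lond. Math. Soc. 119 (2019); arXiv:1705.01117.

\end{thebibliography}

\end{document}
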